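# A short proof of the sharp logarithmic fractional Hardy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the critical fractional Hardy inequality of Kijaczko and Sahu, including sharpness of the constant. The inequality is obtained by integrating a convexity inequality for two numbers, without symmetrization and without using any other Hardy inequality. Sharpness follows from an exact scaling under which the kernel cancels. The same argument gives a strictly larger weight.

## 1. The theorem

Let $S$ be the unit sphere of $\mathbb R^d$ and $\omega$ its surface measure. For $d=1$ we use counting measure on $S=\{\pm1\}$. Let $B_R=\{|x|<R\}$, and extend functions on $B_R$ by zero. For $p>d$ put

$$
\gamma=\frac{p-1}{p},\qquad
W(x)=\frac{2\omega}{|x|^d}\int_0^1\frac{(1+t^2)\,t^{d-1}}{(1-t^2)^{d+1}}
\left(\frac{\log\frac1t}{\log\frac{R}{t|x|}}\right)^{p}dt,
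$$

$$
E(u)=\int_{\mathbb R^d}\int_{\mathbb R^d}\frac{|u(x)-u(y)|^p}{|x-y|^{2d}}\,dx\,dy,
\qquad
H(u)=\int_{B_R}|u|^p\,W\,dx .
$$

**Theorem** (Kijaczko–Sahu [1, Theorem 1]). *Let $p>d\ge1$ and $R>0$. Then*

$$
E(u)\ge\gamma^pH(u)\qquad\text{for all }u\in C_c(B_R),
$$

*and $\gamma^p$ cannot be replaced by a larger constant.*

### Previous work

Frank and Seiringer [2] found the sharp fractional Hardy inequality in the noncritical cases. In the critical case, where the kernel is $|x-y|^{-2d}$, Nguyen and Squassina [3] proved an inequality with the weight $|x|^{-d}(\log(2R/|x|))^{-p}$ and an unspecified constant.

The proof in [1] is the only proof of the Theorem that I know of. It has four parts:

1. A symmetrization lemma reduces the problem to radial functions.
2. Hypergeometric identities give the radial energy formula of Iula [4] and Parini–Ruf [5].
3. The logarithmic half-line is cut into arithmetic progressions, and the sharp discrete Hardy inequality is quoted on each.
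4. For sharpness, the nonlocal energy is compared with a weighted gradient energy, and a two-parameter limit is taken in the weighted integral.

Le and Wei [6, §3] have since observed that the angular integral in part 2 also follows quickly from the convolution property of the Poisson kernel.

### What is new

We keep the polar coordinates of [1], in which $W$ is defined, and change the rest.

- **Parts 1 and 3 are replaced by one pointwise inequality**, (4) below. It applies directly to nonradial functions, and its proof is one display. Neither the symmetrization lemma nor the discrete Hardy inequality is needed.
- **Part 4 is replaced by scaling.** For a power of $\log(R/|x|)$, the quotient $E/H$ is exactly a quotient of two elementary one-variable integrals. These contain neither the kernel nor the dimension.
- **Part 2 takes one change of variables** on the sphere.

No result from the references is used in the proof. As a by-product, the Theorem holds with a strictly larger weight (Section 5).

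The elementary devices are classical. The first step in the proof of (4) is the two-term Radon inequality, which appears in an equivalent form in [2, Lemma 2.6]. The telescoping is in the spirit of Elliott's proof [7] of the discrete Hardy inequality. Testing with nearly critical powers goes back to Landau [8]. The chord map of Section 2 is familiar from the work of Schwarz and Malmheden on the Poisson integral; see [9].

## 2. Coordinates

We first show that, for $|z|=t<1$,

$$
\int_S\frac{d\eta}{|\eta-z|^{2d}}=\omega\,\frac{1+t^2}{(1-t^2)^{d+1}}. \tag{1}
$$

Let $\eta^*$ be the other end of the chord from $\eta\in S$ through $z$. By the intersecting chords theorem, $|\eta^*-z|\,|\eta-z|=1-t^2$. So the bijection $\eta\mapsto\eta^*$ of $S$ is an inversion centred at $z$, followed by the point reflection in $z$. At $\eta$ it multiplies all lengths by $(1-t^2)/|\eta-z|^2$. Changing variables gives

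$$
\omega(1+t^2)=\int_S|\eta-z|^2\,d\eta
=\int_S|\eta^*-z|^2\Big(\frac{1-t^2}{|\eta-z|^2}\Big)^{d-1}d\eta
=\int_S\frac{(1-t^2)^{d+1}}{|\eta-z|^{2d}}\,d\eta ,
$$

which is (1).

Now let $u$ be measurable and zero outside $B_R$. For $s\in\mathbb R$ and $\xi\in S$ put

$$
U(s,\xi)=u(Re^{-s}\xi),\qquad m(s)=\frac1\omega\int_S|U(s,\xi)|^p\,d\xi .
$$

Both vanish for $s\le0$. The energy $E(u)$ is twice the integral over the pairs with $|x|<|y|$. Write such a pair as

$$
x=Re^{-s}\xi,\qquad y=Re^{-(s-a)}\eta,\qquad a>0,
$$

and put $t=e^{-a}=|x|/|y|$. Then $dx\,dy=|x|^d|y|^d\,d\xi\,d\eta\,ds\,da$ and $|x-y|=|y|\,|t\xi-\eta|$. Hence

$$
\frac{2\,dx\,dy}{|x-y|^{2d}}=k(a)\,d\pi_a(\xi,\eta)\,ds\,da,
$$

where

$$
k(a)=2\omega^2\,\frac{t^d(1+t^2)}{(1-t^2)^{d+1}},
\qquad
d\pi_a=\frac{2t^d}{k(a)}\,\frac{d\xi\,d\eta}{|t\xi-\eta|^{2d}} .
$$

By (1) and the identity $|t\xi-\eta|=|t\eta-\xi|$, the measure $\pi_a$ is a probability measure on $S\times S$ **whose two marginals are uniform**. This is all we shall use about it.

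Substitute $t=e^{-a}$ in the definition of $W$ as well. Tonelli's theorem gives

$$
E(u)=\int_0^\infty E_a(u)\,k(a)\,da,\qquad H(u)=\int_0^\infty H_a(u)\,k(a)\,da, \tag{2}
$$

where

$$
E_a(u)=\int_0^\infty\!\!\int_{S\times S}|U(s,\xi)-U(s-a,\eta)|^p\,d\pi_a\,ds,
\qquad
H_a(u)=\int_0^\infty\Big(\frac a{s+a}\Big)^pm(s)\,ds. \tag{3}
$$

## 3. Proof of the inequality

**Lemma.** *Let $s,a>0$ and $b=\gamma a$. For all real or complex numbers $A,B$,*

$$
|A-B|^p\ \ge\ \Big(\frac{b}{s+a}\Big)^p|A|^p
+b^{p-1}\left(\frac{|A|^p}{(s+a)^{p-1}}-\frac{|B|^p}{s^{p-1}}\right). \tag{4}
$$

*Proof.* We have

$$
\frac{|B|^p}{s^{p-1}}+\frac{|A-B|^p}{b^{p-1}}
\ \ge\ \frac{|A|^p}{(s+b)^{p-1}}
\ \ge\ \frac{|A|^p}{(s+a)^{p-1}}+\frac{(p-1)(a-b)\,|A|^p}{(s+a)^p}. \tag{5}
$$

The first inequality is convexity of $|\cdot|^p$, since $\frac A{s+b}$ is the mean of $\frac Bs$ and $\frac{A-B}b$ with weights $\frac s{s+b}$ and $\frac b{s+b}$. The second says that the convex function $r^{1-p}$ lies above its tangent at $r=s+a$. Since $(p-1)(a-b)=b$, multiplying by $b^{p-1}$ gives (4). ∎

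Let $u\in C_c(B_R)$ and fix $a>0$. Define the bounded nonnegative function

$$
g(s)=\frac{b^{p-1}\,m(s)}{(s+a)^{p-1}}\quad(s>0),\qquad g(s)=0\quad(s\le0).
$$

Take $A=U(s,\xi)$ and $B=U(s-a,\eta)$ in (4), and integrate against $\pi_a$. Since both marginals are uniform, for every $s>0$ we get

$$
\int_{S\times S}|U(s,\xi)-U(s-a,\eta)|^p\,d\pi_a
\ \ge\ \gamma^p\Big(\frac a{s+a}\Big)^pm(s)+g(s)-g(s-a).
$$

Integrate over $0<s<N$. The last two terms contribute $\int_{N-a}^Ng\ge0$, so they may be dropped. Letting $N\to\infty$ gives $E_a(u)\ge\gamma^pH_a(u)$. By (2), $E(u)\ge\gamma^pH(u)$. ∎

## 4. Proof of sharpness

Suppose that $E\ge\Lambda H$ on $C_c(B_R)$, with $\Lambda>0$. For $0<\varepsilon<p-d$ put

$$
\beta=\frac{p-1-\varepsilon}{p}\in(0,\gamma),\qquad v(x)=\Big(\log\frac R{|x|}\Big)_+^{\beta}.
$$

The truncations $v_n=\min\{(v-\frac1n)_+,\,n\}$, with $v_n(0)=n$, belong to $C_c(B_R)$ and increase to $v$. They satisfy $E(v_n)\le E(v)$, because truncation is 1-Lipschitz. By monotone convergence, $E(v)\ge\Lambda H(v)$.

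For $v$ we have $U(s,\xi)=s_+^\beta$. Substituting $s\mapsto as$ in (3) gives

$$
E_a(v)=a^{p-\varepsilon}E_1(v),\qquad H_a(v)=a^{p-\varepsilon}H_1(v).
$$

By (2), $E(v)$ and $H(v)$ therefore have the common factor $\int_0^\infty a^{p-\varepsilon}k(a)\,da$. This factor is positive. It is finite because $k$ decays exponentially at infinity, $k(a)=O(a^{-d-1})$ at zero, and $p-\varepsilon>d$. Cancelling it leaves

$$
E_1(v)\ge\Lambda H_1(v). \tag{6}
$$

The increment $s^\beta-(s-1)_+^\beta$ is at most $1$, since $0<\beta<1$. For $s>2$ it is at most $\gamma(s-1)^{\beta-1}$, by the mean value theorem. Hence

$$
E_1(v)=\int_0^\infty\big(s^\beta-(s-1)_+^\beta\big)^p\,ds
\le2+\gamma^p\int_1^\infty\frac{dr}{r^{1+\varepsilon}}
=2+\frac{\gamma^p}{\varepsilon}.
$$

For $r\ge 1$, Bernoulli's inequality gives $(1-\frac1r)^{\beta p}\ge(1-\frac1r)^p\ge1-\frac pr$. So, with $r=s+1$,

$$
H_1(v)=\int_1^\infty\Big(1-\frac1r\Big)^{\beta p}\frac{dr}{r^{1+\varepsilon}}
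\ge\frac1\varepsilon-p .
$$

Now (6) yields $\Lambda(1-p\varepsilon)\le\gamma^p+2\varepsilon$. Letting $\varepsilon\to0$ gives $\Lambda\le\gamma^p$. This completes the proof of the Theorem. ∎

## 5. Two by-products

This section is not needed for the Theorem.

### A larger weight

Let $\theta=1-\frac1{2p}$ and

$$
W^*(x)=\frac{2\omega}{|x|^d}\int_0^1\frac{(1+t^2)\,t^{d-1}}{(1-t^2)^{d+1}}
\left(\frac{\log\frac1t}{\log\frac{R}{t^{\theta}|x|}}\right)^{p}dt .
$$

Then $W<W^*<\infty$ on $B_R\setminus\{0\}$.

**Corollary.** *Let $p>d\ge1$. Every measurable $u$ that vanishes outside $B_R$ satisfies*

$$
E(u)\ge\gamma^p\int_{B_R}|u|^p\,W^*\,dx,
$$

*and the constant is sharp. In particular, $E(u)>\gamma^pH(u)$ whenever $0<E(u)<\infty$.*

*Proof.* In (5), replace the tangent bound by Jensen's inequality:

$$
\frac1{(s+b)^{p-1}}-\frac1{(s+a)^{p-1}}
=(p-1)\int_b^a\frac{dr}{(s+r)^p}
\ge\frac{(p-1)(a-b)}{\big(s+\frac{a+b}2\big)^p}
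=\frac b{(s+\theta a)^p}.
$$

So (4) holds with $s+\theta a$ in place of $s+a$ in the first term on the right. Section 3 then gives the inequality for bounded measurable $u$, since continuity was not used there. For general $u$, apply this to $\min\{|u|,n\}$ and use monotone convergence. The remaining claims follow from $W^*>W$ and Section 4. ∎

### The half-space

The same argument gives the half-space inequality of [1], without the Loss–Sloane formula used there. Let $p>1$ and $u\in C_c(\{0<x_d<R\})$, and put $\kappa_d=2\pi^{(d-1)/2}/\Gamma(\frac{d+1}2)$.

Write the pairs with $0<x_d<y_d$ as $x=(\xi,Re^{-s})$ and $y=(\eta,Re^{-(s-a)})$, where $\xi,\eta\in\mathbb R^{d-1}$. Then $dx\,dy=x_dy_d\,d\xi\,d\eta\,ds\,da$ and, with $t=e^{-a}$,

$$
\int_{\mathbb R^{d-1}}\frac{2x_dy_d}{|x-y|^{d+1}}\,d\eta
=\frac{\kappa_d\,x_dy_d}{(y_d-x_d)^2}=\frac{\kappa_d\,t}{(1-t)^2}=:k(a).
$$

The integral in $\xi$ has the same value. After division by $k(a)$, both marginals are therefore Lebesgue measure, for every $s$ and $a$. Section 3 now applies with $m(s)=\int_{\mathbb R^{d-1}}|u(\xi,Re^{-s})|^p\,d\xi$, and gives

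$$
\int_{\mathbb R^d_+}\int_{\mathbb R^d_+}\frac{|u(x)-u(y)|^p}{|x-y|^{d+1}}\,dx\,dy
\ge\gamma^p\int_{\{0<x_d<R\}}|u(x)|^p\,\frac{\kappa_d}{x_d}
\int_0^1\left(\frac{\log\frac1t}{\log\frac R{tx_d}}\right)^p\frac{dt}{(1-t)^2}\,dx .
$$

Sharpness in the half-space is shown in [1] and is not reproved here.

## References

1. M. Kijaczko and V. Sahu, *Logarithmic fractional Hardy inequalities*, arXiv:2610.38420 (2026).
2. R. L. Frank and R. Seiringer, *Non-linear ground state representations and sharp Hardy inequalities*, J. Funct. Anal. 255 (2008), 3407–3430.
3. H.-M. Nguyen and M. Squassina, *Fractional Caffarelli–Kohn–Nirenberg inequalities*, J. Funct. Anal. 274 (2018), 2661–2672.
4. S. Iula, *A note on the Moser–Trudinger inequality in Sobolev–Slobodeckij spaces in dimension one*, arXiv:1610.00933.
5. E. Parini and B. Ruf, *On the Moser–Trudinger inequality in fractional Sobolev–Slobodeckij spaces*, arXiv:1607.07681.
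6. P. L. Le and Z. Wei, *The sharp Trudinger–Moser exponent in Sobolev–Slobodeckij spaces*, arXiv:2611.30915 (2026).
7. E. B. Elliott, *A simple exposition of some recently proved facts as to convergency*, J. London Math. Soc. 1 (1926), 93–96.
8. E. Landau, *A note on a theorem concerning series of positive terms*, J. London Math. Soc. 1 (1926), 38–39.
9. M. Agranovsky, D. Khavinson and H. S. Shapiro, *Malmheden's theorem revisited*, arXiv:0908.1837.
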